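\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FO}{\ensuremath{\mathsf{FO}}}
\newcommand{\MSO}{\ensuremath{\mathsf{MSO}}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\BB}{\mathfrak{B}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\tow}{tow}

\title{Order-invariant first-order logic on edge-stable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An order-invariant first-order sentence may use a linear order on the vertices of a finite graph, provided that its truth value does not depend on this order. It is an open problem whether every such sentence can be rewritten, without the order, in monadic second-order logic (\MSO) with quantification over sets of vertices.

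We prove that the answer is positive on every edge-stable class, that is, whenever the adjacency matrices omit some triangular pattern. No sparsity or width assumption is needed. The main step shows that \MSO{} can turn any such graph, however dense, into an equivalent structure equipped with an elimination tree. The quantifier depth of the resulting sentence is at most quadratic in that of the original one. In contrast, we show that the locality radius of order-invariant formulas has no elementary bound in terms of their quantifier depth, even on trees.
\end{abstract}

{\it Keywords}: order-invariance, monadic second-order logic, stability, Ehrenfeucht--Fra\"iss\'e games, locality.

\section{Introduction}

The vertices of a graph come in no particular order, but they acquire one as soon as the graph is written down. It is natural to let a formula consult this order, on the condition that its answer be the same for all possible orders. Formulas satisfying this condition are called \emph{order-invariant}. One might expect the order to be useless under such a constraint. An example of Gurevich shows that it is not: on finite structures, order-invariant first-order logic is more expressive than plain first-order logic (\FO). We refer to \cite[Chapter 5]{Libkin} and \cite{Schweikardt} for this and other examples.

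Upper bounds on this extra power are harder to obtain. Grohe and Schwentick \cite{GS} proved that order-invariant formulas are local. Benedikt and Segoufin \cite{BS} proved that they are no stronger than \FO{} on trees, and no stronger than monadic second-order logic (\MSO) on graphs of bounded degree or bounded treewidth. Their work leads to the question which concerns us here: \emph{can the order always be traded for quantification over sets of vertices?}

Elberfeld, Frickenschmidt and Grohe \cite{EFG} gave a positive answer for graphs excluding $K_{3,\ell}$ as a minor, hence for planar graphs. On graphs of bounded tree-depth, \FO{} itself suffices \cite{EEH}, and Aoki \cite{Aoki} recently extended this to bounded shrub-depth. See also \cite{GG} for recent work on graphs of bounded degree. In all these results, the graphs are either sparse or built along a tree from pieces of bounded complexity.
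\medskip

Our main result (Theorem~\ref{thm:main}) gives a positive answer on every \emph{edge-stable} class, that is, every class whose adjacency matrices do not contain arbitrarily large triangular patterns. All the classes mentioned above are edge-stable. So are the first-order transductions of nowhere dense classes \cite{AA}, the class of all line graphs, and the point--hyperplane incidence graphs in a fixed dimension, as well as the complements of all these graphs.

The difficulty with dense graphs is already visible on cliques. We would like to evaluate a sentence along a tree whose branches do not interact, such as a depth-first search tree. In a clique such a tree is a linear order, which no fixed \MSO{} formula can define. We therefore change the graph first. We write each row of its adjacency matrix as a sum of boundedly many corrections, which are shared between rows, and we add one new element for each correction. We prove that both the new structure and a suitable tree on it are definable in \MSO{} (Theorem~\ref{thm:tree}). An Ehrenfeucht--Fra\"iss\'e argument then evaluates a first-order sentence in some traversal of this tree, even though the traversal itself remains undefinable.

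Our second result is quantitative, and its proof is much shorter. A first-order formula of quantifier depth $k$ is local with a radius exponential in $k$. One may ask whether a comparable bound holds in the theorem of Grohe and Schwentick. We show that it does not: the radius can be a tower of exponentials of height $k-O(1)$, already on trees (Theorem~\ref{thm:radius}). Thus translating into \FO{} on trees has a non-elementary cost in quantifier depth, whereas our translation into \MSO{} has a quadratic one.
\medskip

We do not settle the original question for arbitrary graphs. The number of steps in our construction grows with the size of the excluded pattern, and the following remains open.

\begin{question}
Is every order-invariant first-order sentence equivalent to an \MSO{} sentence on the class of all finite graphs?
\end{question}

Section~\ref{sec:def} contains the definitions and the statement of the main theorem. In Section~\ref{sec:search} we describe a way of searching a hypergraph which can be carried out in \MSO. We apply it repeatedly in Section~\ref{sec:tree} to construct elimination trees. The games are played in Section~\ref{sec:games}, which ends with the proof of the main theorem. Section~\ref{sec:radius}, on locality, is independent of Sections~\ref{sec:search}--\ref{sec:games}.
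\medskip

{\em Notation:} a \emph{forest order} is a partial order $\preceq$ in which the elements below any given element form a chain. We read $u\preceq v$ as ``$u$ is an ancestor of $v$'', and we use the words root, parent, child and sibling accordingly. A \emph{tree order} is a forest order with one root. We set $\tow(0)=1$ and $\tow(h+1)=2^{\tow(h)}$.

\section{Order-invariance and edge-stable graphs}\label{sec:def}

\subsection{The logics and the main theorem}

Throughout, a \emph{graph} $G$ is a finite nonempty set $V$ with a binary relation $E$, not necessarily symmetric, and a fixed finite number of unary relations, called colours. We often regard $E$ as a matrix with entries $E(x,y)\in\{0,1\}$, with row $x$ and column $y$.

Formulas of \FO{} quantify over vertices. Formulas of \MSO{} may also quantify over sets of vertices, but not over sets of edges. We write $\FO[<]$ for first-order logic with an extra symbol $<$, to be interpreted as a linear order. A formula of $\FO[<]$ is \emph{order-invariant on $G$} if its truth value, for each assignment of its free variables, is the same for all linear orders on $V$.

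A \emph{ladder of length $t$} consists of vertices $x_1,\dots,x_t,y_1,\dots,y_t$ such that $E(x_i,y_j)$ holds exactly when $i\le j$. A class of graphs is \emph{edge-stable} if the lengths of the ladders in its members are bounded.

\begin{theorem}\label{thm:main}
Let $t\ge1$, and let $\phi$ be a sentence of $\FO[<]$ of quantifier depth $k\ge1$. There is an \MSO{} sentence $\phi^*$, of quantifier depth $O_t(k^2)$, with the following property. If $G$ has no ladder of length $t$ and $\phi$ is order-invariant on $G$, then, for any linear order $<$ on $V$,
\[ G\models\phi^* \quad\Longleftrightarrow\quad (G,<)\models\phi. \]
\end{theorem}

The proof builds a number of auxiliary relations. We call such a relation \emph{definable} if it is defined by an \MSO{} formula for a suitable choice of set parameters. The parameters may depend on the input, but the formula may not, except that it may depend on $t$. A bounded number of definable constructions can be composed, by substituting formulas and concatenating the lists of parameters.

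\subsection{Dimension and centres}

For $P\subseteq V$, $y\in V$ and $b\in\{0,1\}$, we write $P^b_y=\{x\in P: E(x,y)=b\}$.

\begin{definition}
The \emph{dimension} of $P$ is determined by the following rules. We have $\dim\emptyset=-1$, and $\dim P\ge0$ when $P\neq\emptyset$. For $i\ge0$, we have $\dim P\ge i+1$ if and only if there is a column $y$ with $\dim P^0_y\ge i$ and $\dim P^1_y\ge i$.
\end{definition}

This is Littlestone's dimension \cite{Littlestone}, known in model theory as Shelah's $2$-rank. It is monotone under inclusion. For fixed $i$, the condition $\dim P\ge i$ is a first-order property of $P$. Also, $\dim P=0$ means that $P$ is nonempty and that every column is constant on $P$. Edge-stability enters the proof only through the following known result.

\begin{proposition}[Hodges \cite{Hodges}]\label{prop:hodges}
For every $t$ there is an integer $d$ such that $\dim V\le d$ in every graph with no ladder of length $t$.
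\end{proposition}

The \emph{centre} of a nonempty set $P$ is the function $c_P:V\to\{0,1\}$ given by
\[ c_P(y)=1 \quad\Longleftrightarrow\quad \dim P^1_y=\dim P .\]
This is essentially the prediction rule of Littlestone's standard optimal algorithm. It should be thought of as the typical row of $P$, although it need not be an actual row.

\begin{observation}\label{obs:centre}
Let $P$ be nonempty and let $y\in V$.
\begin{enumerate}
\item The set $\{x\in P: E(x,y)\ne c_P(y)\}$ has smaller dimension than $P$.
\item If column $y$ is constant on $P$, then its value on $P$ is $c_P(y)$.
\end{enumerate}
\end{observation}

Indeed, $P_y^0$ and $P_y^1$ cannot both have the dimension of $P$, which gives the first point. In the second, $P_y^1$ is either $P$ or the empty set.

\section{Searching a hypergraph in \MSO}\label{sec:search}

We consider a finite family of finite sets $(e_y)_{y\in Y}$. It is presented to the logic by the relation ``$x\in e_y$'', so that the indices $y$ are themselves elements of the structure. We search this family by removing one set at a time and continuing separately in each remaining component, in the manner of Gy\'arf\'as's path argument \cite{Gyarfas}. The point is that the whole search can be recovered from three unary predicates.

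\begin{proposition}\label{prop:search}
Let $X=\bigcup_{y\in Y}e_y$. There exist a set $S\subseteq Y$, a forest order $\preceq$ on $S$, and a partition of $X$ into nonempty \emph{bags} $(B_s)_{s\in S}$, such that:
\begin{enumerate}
\item $B_s\subseteq e_s$ for every $s\in S$;
\item for every $y\in Y$, the set $\{s\in S: B_s\cap e_y\ne\emptyset\}$ is a chain.
\end{enumerate}
Moreover, $S$, $\preceq$ and the relation ``$x\in B_s$'' are definable.
\end{proposition}

\begin{proof}
Say that two elements of $X$ are \emph{linked} if some $e_y$ contains both. The components of a subset of $X$ are those of the graph that this relation induces on it.

We build a forest in which each node $\nu$ carries a connected set $C_\nu$ and an index $y(\nu)$ such that $e_{y(\nu)}$ meets $C_\nu$. The bag of $\nu$ is $B_\nu=C_\nu\cap e_{y(\nu)}$. The roots carry the components of $X$, with any admissible indices. The children of $\nu$ carry the components of $C_\nu\setminus B_\nu$. For a child carrying the component $C'$, we choose an index $y$ such that
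\begin{equation}\label{eq:link}
e_y \text{ meets both } C' \text{ and } B_\nu .
\end{equation}
This is possible. Since $C_\nu$ is connected, some element of $C'$ is linked to an element of $C_\nu\setminus C'$, and the latter must lie in $B_\nu$. The process terminates, and the bags partition $X$.

The bags of two incomparable nodes lie in different components of $X$, or in different components of some $C_\nu\setminus B_\nu$. So no $e_y$ meets both, which is property~2. Furthermore, $e_{y(\nu)}$ meets $B_\nu$ and is disjoint from $C_\nu\setminus B_\nu$. Hence $\nu$ is the greatest node whose bag meets $e_{y(\nu)}$. In particular, distinct nodes have distinct indices. We identify nodes with their indices, which defines $S$ and $\preceq$. Property~1 is clear, and we have just seen that
\begin{equation}\label{eq:triangular}
e_s\subseteq\bigcup_{r\preceq s}B_r \qquad\text{for all } s\in S .
\end{equation}

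We turn to definability. The \emph{parity} of a node is the parity of its depth, and an element of $X$ inherits the parity of its bag. Our three parameters are $S$, the set of even nodes, and the set of even elements. For $U\subseteq S$, call a node $s$ \emph{ready for $U$} if every element of $e_s$ whose parity differs from that of $s$ belongs to $\bigcup_{u\in U}e_u$.
\medskip

{\em Claim.} For $r,s\in S$, we have $r\preceq s$ if and only if there is a set $U\subseteq S\setminus\{s\}$ which contains every node other than $r$ that is ready for $U$.
\smallskip

{\em Proof of the claim.} Suppose that $r\preceq s$, and take $U=\{u\in S: r\not\preceq u\}$. Let $s'\ne r$ be a node outside $U$. It has a parent $p$, and $r\preceq p$. By \eqref{eq:link}, $e_{s'}$ contains some $x\in B_p$, whose parity differs from that of $s'$. By \eqref{eq:triangular}, every node $u$ with $x\in e_u$ satisfies $p\preceq u$, and so is not in $U$. Thus $s'$ is not ready for $U$, and $U$ is as required.

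Suppose now that $r\not\preceq s$, and let $U$ contain every node other than $r$ that is ready for $U$. We show that $U$ contains every $s'\preceq s$, by induction from the root. By \eqref{eq:triangular}, an element of $e_{s'}$ of the opposite parity lies in $B_u\subseteq e_u$ for some $u\prec s'$, and $u\in U$ by induction. So $s'$ is ready for $U$. Since $s'\ne r$, it belongs to $U$. In particular $s\in U$, and the claim is proved.
\medskip

The claim gives an \MSO{} definition of $\preceq$. Finally, by \eqref{eq:triangular}, we have $x\in B_s$ if and only if $s$ is the least node with $x\in e_s$.
\end{proof}

\section{Elimination trees for edge-stable graphs}\label{sec:tree}

\subsection{Statement and an example}

Let $\BB$ be a finite structure with unary and binary relations. An \emph{elimination tree} of $\BB$ is a tree order on its domain in which any two elements related by a binary relation of $\BB$ are comparable. The use of such trees to order graphs in monadic logic goes back to Courcelle \cite{Courcelle}, who obtains them by quantifying over sets of edges.

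We shall define structures whose domain is a subset of $V\times I$, for a fixed finite set $I$. A formula about such a structure translates into a formula about $G$ in the usual way \cite{CE}. A set variable becomes $|I|$ set variables, and an individual variable becomes one variable together with a case distinction over $I$.

\begin{theorem}\label{thm:tree}
Fix $d$. With every graph $G$ such that $\dim V\le d$, one can associate a structure $G^+$, with unary and binary relations, and an elimination tree of $G^+$, so that the following hold.
\begin{enumerate}
\item The domain of $G^+$ contains $V$. The set $V$ and the colours of $G$ are unary relations of $G^+$. The relation $E$ is defined in $G^+$ by a first-order formula of quantifier depth $1$ which depends only on $d$.
\item The structure $G^+$ and its elimination tree are definable in $G$, on $d+2$ copies of $V$.
\end{enumerate}
\end{theorem}

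As an example, take the loopless clique on $n\ge3$ vertices. Its centre $c_V$ is the all-one row, and row $x$ differs from it only in column $x$. In $G^+$, one new element stands for the centre, and for each $x$ one new element stands for the correction in column $x$. Deleting the first of these elements leaves $n$ components of size two. The symmetry of the clique is then no longer an obstacle, because these components need not be comparable in an elimination tree.

\subsection{Successive approximations of the rows}

Fix $G$ with $\dim V\le d$. We construct partitions $\PP_0,\dots,\PP_d$ of $V$, each refining the previous one. We write $P_j(x)$ for the part of $\PP_j$ containing $x$, and we set
\[ e^j_y=\{x\in V: E(x,y)\neq c_{P_j(x)}(y)\}. \]
This is the set of errors made in column $y$ when each row is replaced by the centre of its part.

Start with $\PP_0=\{V\}$. Given $\PP_j$ with $j<d$, apply Proposition~\ref{prop:search} to the family $(e^j_y)_{y\in V}$. Call its union $X^j$ and the resulting bags $B^j_s$. The parts of $\PP_{j+1}$ are the nonempty sets of the form
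\[ P\cap B^j_s \qquad\text{or}\qquad P\setminus X^j, \qquad\text{where } P\in\PP_j .\]
For $P\in\PP_{j+1}$, we denote by $P^-$ the part of $\PP_j$ which contains it. Parts at different levels are regarded as different objects, even when they are equal as sets.

\begin{lemma}\label{lem:dim}
For $0\le j\le d$, every part of $\PP_j$ has dimension at most $d-j$, and the equivalence relation associated with $\PP_j$ is definable.
\end{lemma}

\begin{proof}
The case $j=0$ is clear. Assume the statement for some $j<d$. A part $P\cap B_s^j$ is contained in $P\cap e_s^j$, so its dimension is less than $\dim P$ by Observation~\ref{obs:centre}. In a part $P\setminus X^j$, every row equals $c_P$, so the dimension is $0$.

As all dimensions are at most $d$, the relation ``$x\in e_y^j$'' is first-order definable from $E$ and $\PP_j$. The bags are then definable by Proposition~\ref{prop:search}, and hence so is $\PP_{j+1}$.
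\end{proof}

We record where the centres change from one level to the next. For a part $P\in\PP_j$ and a column $y$, let $D(P,y)$ hold when
\[ j=0 \text{ and } c_P(y)=1, \qquad\text{or}\qquad j\ge1 \text{ and } c_P(y)\ne c_{P^-}(y). \]
The parts of $\PP_d$ have dimension $0$, so that $c_{P_d(x)}(y)=E(x,y)$. Summing the changes gives
\begin{equation}\label{eq:recover}
E(x,y)\equiv\sum_{j=0}^d D\big(P_j(x),y\big)\pmod 2 .
\end{equation}

In general one cannot define an order on all the parts of $\PP_j$, as the clique shows. However, one can order those which matter to a given column.

\begin{lemma}\label{lem:local}
For $0\le j\le d$ and $y\in V$, the set $\{P\in\PP_j: D(P,y)\}$ carries a linear order which is definable uniformly in $y$ (that is, with set parameters that do not depend on $y$).
\end{lemma}

\begin{proof}
Let $\QQ_0(y)=\PP_0$. For $j\ge1$, let $\QQ_j(y)$ consist of the parts of $\PP_j$ that meet $e_y^{j-1}$.

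Consider a part $P\in\PP_j\setminus\QQ_j(y)$, so that $j\ge1$. Column $y$ is constant on $P$, with value $c_{P^-}(y)$. By Observation~\ref{obs:centre}, this value is also $c_P(y)$. Therefore
\begin{equation}\label{eq:outside}
D(P,y)\text{ fails}\qquad\text{and}\qquad P\cap e^j_y=\emptyset .
\end{equation}
It thus suffices to order $\QQ_j(y)$, which we do by induction on $j$. The set $\QQ_0(y)$ has one element.

Let $P\in\QQ_{j+1}(y)$. Since $P$ meets $e^j_y\subseteq X^j$, it has the form $P^-\cap B^j_s$, and both $P^-$ and $B^j_s$ meet $e^j_y$. By \eqref{eq:outside}, $P^-$ lies in $\QQ_j(y)$, which is already ordered. By Proposition~\ref{prop:search}, the nodes $s$ whose bags meet $e^j_y$ form a chain in a definable forest order. The pair $(P^-,s)$ determines $P$. So the lexicographic order on these pairs is a linear order on $\QQ_{j+1}(y)$, and its definition needs no new parameter.
\end{proof}

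\subsection{Construction of the tree}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
The domain of $G^+$ is the disjoint union of $V,\PP_0,\dots,\PP_d$. Its unary relations are $V$ and the colours of $G$. Its binary relations are $D$ and, for each $j$, the relation $M_j(x,P)$ stating that $P=P_j(x)$. By \eqref{eq:recover}, $E(x,y)$ is a Boolean combination of the $d+1$ formulas
\[ \exists p\,\big(M_j(x,p)\wedge D(p,y)\big). \]
This proves the first assertion.

To define $G^+$ in $G$, take as an extra parameter, for each $j$, a set containing exactly one vertex from each part of $\PP_j$. A part is then represented by its chosen vertex, in a copy of $V$ reserved for level $j$. All the relations of $G^+$ are definable by Lemma~\ref{lem:dim}.

For $y\in V$, consider the following subset of the domain of $G^+$:
\[ h_y=\{y\}\cup\{P_0(y),\dots,P_d(y)\}\cup\{P: D(P,y)\}. \]
These sets cover the domain, and any two related elements of $G^+$ lie in a common $h_y$. Each $h_y$ has a linear order $\le_y$, definable uniformly in $y$. We put $y$ first and then list the parts level by level. Within level $j$, we put $P_j(y)$ first and order the other parts by Lemma~\ref{lem:local}.

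Apply Proposition~\ref{prop:search} once more, to the family $(h_y)_{y\in V}$. The unique part of $\PP_0$ belongs to every $h_y$, so the union of the family is connected and the search produces a single root. We replace each node by a chain formed of the elements of its bag. Precisely, for $z\in B_s$ and $z'\in B_{s'}$, we declare $z$ to be an ancestor of $z'$ if $s\prec s'$, or if $s=s'$ and $z\le_s z'$. The last condition makes sense because $B_s\subseteq h_s$.

This is a definable tree order. Every $h_y$ is a chain in it, by property~2 of Proposition~\ref{prop:search}. It is therefore an elimination tree of $G^+$.
\end{proof}

\section{Ehrenfeucht--Fra\"iss\'e games on elimination trees}\label{sec:games}

It remains to make use of the tree. No stability assumption is needed for this.

\begin{theorem}\label{thm:traversal}
Fix a finite signature of unary and binary relations, and let $\phi$ be a sentence of $\FO[<]$ over it, of quantifier depth $k\ge1$. There is an \MSO{} sentence $\widehat\phi$, of quantifier depth $O(k^2)$, such that for every structure $\BB$ with an elimination tree $\preceq$:
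\begin{itemize}
\item if $(\BB,\preceq)\models\widehat\phi$, then $(\BB,<)\models\phi$ for some linear order $<$;
\item if $(\BB,\preceq)\not\models\widehat\phi$, then $(\BB,<)\models\neg\phi$ for some linear order $<$.
\end{itemize}
\end{theorem}

The orders will be traversals of the tree in which siblings are sorted by logical type. Sorting by types is the method used for bounded tree-depth in \cite{EEH}; see also \cite{EFG}. Here the depth is unbounded, and there is a circularity to avoid: the type of a subtree depends on how that subtree has itself been sorted. We shall therefore argue by induction on quantifier depth rather than on the height of the tree.

\subsection{Types and pruning}

Fix $\BB$, with domain $W$ and elimination tree $\preceq$. For $u\in W$, let $T_u=\{x: u\preceq x\}$ and $A_u=\{a: a\prec u\}$. A \emph{traversal} is a linear order $<$ on $W$ obtained by ordering the children of every node, and then listing each node followed by the subtrees of its children, in that order.

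Fix a traversal. Let $K\subseteq W$ be closed under taking ancestors, let $u\in K$, and let $\mathbf x$ be a possibly empty tuple in $K\cap T_u$. We let $\tp^K_0(u;\mathbf x)$ be the set of atomic formulas with parameters in $A_u$ that are satisfied by $\mathbf x$. These formulas may use $=$, $<$ and the relations of $\BB$. Then we set
\[ \tp^K_{i+1}(u;\mathbf x)=\big\{\tp^K_i(u;\mathbf x y): y\in K\cap T_u\big\}. \]
The empty tuple is omitted from the notation.

These types have the usual interpretation in terms of games \cite[Chapter 3]{Libkin}. Consider two subtrees with the same set $A$ of strict ancestors, each with a tuple of marked elements. Their types of index $i$ are equal if and only if Duplicator wins the $i$-round game in which moves are made inside the subtrees, and in which the chosen and marked elements, together with the identity on $A$, must form a partial isomorphism. When $u$ is the root, $\tp_i^K(u;\mathbf x)$ determines which formulas of depth at most $i$ the tuple $\mathbf x$ satisfies in the ordered structure induced on $K$.

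We also recall that Duplicator wins the $j$-round game on any two linear orders having at least $2^j$ elements each \cite[Theorem 3.6]{Libkin}. The next proof combines this with separate games inside the subtrees. It is a composition argument of the kind used by Albert, Bouvel and F\'eray for inflations of permutations \cite[Section 4.2]{ABF}.

\begin{lemma}\label{lem:prune}
Let $j\ge0$ and $N=2^j$. Suppose that the children of each node are partitioned into \emph{runs}, each consisting of consecutive siblings $u$ with the same type $\tp^W_j(u)$. Let $K$ be closed under taking ancestors. Suppose that, for each run $C$ of children of a node of $K$, the set $K$ contains the first $N$ and the last $N$ members of $C$ (so all of $C$ if $|C|\le 2N$). Then, for all $v\in K$ and $x\in K\cap T_v$,
\[ \tp_j^K(v)=\tp_j^W(v) \qquad\text{and}\qquad \tp_j^K(v;x)=\tp_j^W(v;x). \]
\end{lemma}

\begin{proof}
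We prove both equalities by induction on $|T_v|$, by giving Duplicator a strategy on $T_v$ and $K\cap T_v$. If there is a marked element $x\ne v$, let $u_0$ be the child of $v$ with $x\in T_{u_0}$. Note that $u_0\in K$.

Let $C$ be a run of children of $v$. The linear orders $C$ and $C\cap K$ are either equal or both of size at least $N$, so Duplicator wins the $j$-round game on them. If $u_0\in C$, she also wins with $u_0$ marked in both. Indeed, the numbers of elements before $u_0$ in the two orders are either equal or both at least $N$, and the same holds after $u_0$. We call this the auxiliary game of $C$.

Duplicator answers $v$ by $v$. When Spoiler plays in the subtree of a child of $v$, she first plays this child in the auxiliary game of its run $C$. This matches some $u\in C$ with some $u'\in C\cap K$. She then answers according to a winning strategy, fixed once for this pair, on $T_u$ and $K\cap T_{u'}$. Such a strategy exists since
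\[ \tp_j^W(u)=\tp_j^W(u')=\tp_j^K(u'), \]
by the definition of a run and the induction hypothesis. The child $u_0$ is matched with itself, and there she uses the induction hypothesis with $x$ marked.

Each of these games lasts at most $j$ rounds. The games in the subtrees preserve the atomic formulas involving one subtree and $A_v\cup\{v\}$. No relation of $\BB$ holds between different subtrees, because $\preceq$ is an elimination tree. Finally, the order between different subtrees is the order between their roots. It is preserved by the auxiliary game within a run, and it is the same on both sides for different runs. So Duplicator wins.
\end{proof}

\subsection{Sorting the siblings}

A \emph{sibling preorder} $\sqsubseteq$ consists of a total preorder on the children of each node. Its \emph{classes} are the equivalence classes of these preorders. A traversal \emph{respects} $\sqsubseteq$ if $u<u'$ whenever $u$ is strictly below $u'$ in $\sqsubseteq$. Such traversals always exist.

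\begin{proof}[Proof of Theorem~\ref{thm:traversal}]
We construct successively finer sibling preorders $\sqsubseteq_0,\dots,\sqsubseteq_{k-1}$, together with labellings $\lambda_0,\dots,\lambda_{k-1}$ of $W$. The relation $\sqsubseteq_j$ will be first-order definable from $\BB$, $\preceq$ and $\lambda_0,\dots,\lambda_{j-1}$, and it will have the following property.
\begin{quote}
$(H_j)$ \ In every traversal respecting $\sqsubseteq_j$, all members $u$ of a class have the same type $\tp_j^W(u)$.
\end{quote}
In $\sqsubseteq_0$, any two siblings are equivalent. Property $(H_0)$ holds because siblings have the same strict ancestors. Assume now that $\sqsubseteq_j$ has been constructed, and let $N=2^j$.
\medskip

{\em Choosing the ends of each class.} Call a labelling $\lambda_j:W\to\{0,\dots,2N\}$ \emph{valid} if the root has a nonzero label and if, in each class of $\sqsubseteq_j$,
\begin{itemize}
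\item no nonzero label occurs twice, and
\item if the label $0$ occurs, then all the labels $1,\dots,2N$ occur.
\end{itemize}
Valid labellings exist, and validity is a first-order condition. Choose any valid $\lambda_j$. Let $\sqsubseteq_j'$ refine $\sqsubseteq_j$ by sorting each class according to the labels, taken in the order
\[ 1,\ \dots,\ N,\ 0,\ N+1,\ \dots,\ 2N. \]
For $x\in W$, define
\[ K_j(x)=\{y\in W: \text{every } z\preceq y \text{ satisfies } \lambda_j(z)\ne0 \text{ or } z\preceq x\}. \]
This set contains $x$ and is closed under taking ancestors. Among the children of any node, it contains at most one with label $0$. Hence distinct siblings in $K_j(x)$ are never equivalent for $\sqsubseteq'_j$. It follows that all traversals respecting $\sqsubseteq_j'$ induce the same order on $K_j(x)$, and that this order is first-order definable from $\preceq$ and $\sqsubseteq'_j$.

Take any traversal respecting $\sqsubseteq_j'$. By $(H_j)$, the classes of $\sqsubseteq_j$ are runs in the sense of Lemma~\ref{lem:prune}. The set $K_j(x)$ satisfies the hypothesis of that lemma, since it contains every child with nonzero label of each of its nodes. Therefore
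\begin{equation}\label{eq:kernel}
\tp_j^W(u;x)=\tp_j^{K_j(x)}(u;x)\qquad\text{for all } u\preceq x,
\end{equation}
and consequently
\begin{equation}\label{eq:next}
\tp_{j+1}^W(u)=\big\{\tp_j^{K_j(x)}(u;x): x\in T_u\big\}.
\end{equation}
The right-hand side does not depend on the traversal, and it involves only definable orders. This is what removes the circularity.
\medskip

{\em Comparing types.} Let $u$ and $u'$ be siblings. Their common set $A$ of strict ancestors is linearly ordered by $\preceq$. We order the atomic formulas in a given tuple of variables, with parameters in $A$, first by their form (there are boundedly many forms) and then lexicographically by their parameters.

Given two distinct subsets $\Sigma,\Sigma'$ of a finite linear order, say that $\Sigma$ comes first if it contains the least element of their symmetric difference. This linearly orders the subsets. Equivalently, $\Sigma$ comes first if
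\begin{equation}\label{eq:lex}
\exists\sigma\in\Sigma\ \big(\sigma\notin\Sigma' \ \wedge\ \forall\sigma'\in\Sigma'\ (\sigma'<\sigma\rightarrow\sigma'\in\Sigma)\big).
\end{equation}
Applying this rule repeatedly, we obtain a linear order on the types over $A$ of each index and each tuple length.

For fixed $i$ and fixed tuple length, the comparison of $\tp_i^{K_j(x)}(u;\mathbf y)$ with $\tp_i^{K_j(x')}(u';\mathbf y')$ is a first-order condition on $u,x,\mathbf y,u',x',\mathbf y'$. For $i=0$, we quantify over the parameters in $A$ and use the definable orders on $K_j(x)$ and $K_j(x')$. To pass from $i$ to $i+1$, we use \eqref{eq:lex}, representing each member of $\Sigma$ by an element of $K_j(x)\cap T_u$ that realizes it, and likewise for $\Sigma'$. Each step adds a bounded number of quantifiers.

One more use of \eqref{eq:lex}, applied to the sets in \eqref{eq:next}, compares $\tp^W_{j+1}(u)$ with $\tp^W_{j+1}(u')$. We let $\sqsubseteq_{j+1}$ refine $\sqsubseteq_j'$ by sorting each class according to this comparison. It is first-order definable. A traversal respecting it also respects $\sqsubseteq_j'$, so $(H_{j+1})$ holds.
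\medskip

{\em The sentence $\widehat\phi$.} Write $\phi$ as a Boolean combination of sentences $\exists x\,\psi(x)$, where each $\psi$ has depth at most $k-1$. In each of them, restrict the quantifiers of $\psi$ to $K_{k-1}(x)$, and replace $<$ by the definable order on this set. Call the result $\phi^\circ$. It is a first-order sentence about $\BB$, $\preceq$ and the labellings.

Suppose that all the labellings are valid. By \eqref{eq:kernel}, applied with $j=k-1$ and with $u$ the root, $\phi^\circ$ has the same truth value as $\phi$ in any traversal respecting $\sqsubseteq'_{k-1}$. We encode each $\lambda_j$ in binary by $j+2$ sets, and we put
\[ \widehat\phi \ =\ \exists\lambda_0\cdots\exists\lambda_{k-1}\ \big(\text{all the $\lambda_j$ are valid}\ \wedge\ \phi^\circ\big). \]
If $\widehat\phi$ holds, its witnesses give a traversal satisfying $\phi$. If it fails, any valid sequence of labellings gives a traversal satisfying $\neg\phi$. The definition of $\sqsubseteq_{j+1}$ adds $O(j+1)$ to the depth of that of $\sqsubseteq_j$, and there are $O(k^2)$ set quantifiers. So $\widehat\phi$ has depth $O(k^2)$.
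\end{proof}

\subsection{Back to graphs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d$ be given by Proposition~\ref{prop:hodges}. Theorem~\ref{thm:tree} provides \MSO{} formulas, with a tuple $\mathbf Z$ of set parameters, which define $G^+$ and its elimination tree when $\mathbf Z$ is suitably chosen. It also provides a first-order formula $\epsilon(x,y)$ which recovers $E$ in $G^+$.

For an arbitrary value of $\mathbf Z$, the same formulas define some structure $\BB_{\mathbf Z}$ with a binary relation $\preceq_{\mathbf Z}$. Call $\mathbf Z$ \emph{good} if $\preceq_{\mathbf Z}$ is an elimination tree of $\BB_{\mathbf Z}$, and if the predicate $V$, the colours and the formula $\epsilon$ reproduce $G$ on the first copy of $V$. Being good is an \MSO{} property of $\mathbf Z$, and every graph with no ladder of length $t$ has a good tuple.

Let $\phi^+$ be obtained from $\phi$ by restricting all quantifiers to $V$ and then replacing $E$ by $\epsilon$. Its depth is at most $k+1$. For a good tuple $\mathbf Z$, an ordering of $\BB_{\mathbf Z}$ satisfies $\phi^+$ exactly when the induced ordering of $G$ satisfies $\phi$. Apply Theorem~\ref{thm:traversal} to $\phi^+$, and let $\phi^*$ be the sentence
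\[ \exists\mathbf Z\ \big(\mathbf Z\text{ is good}\ \wedge\ (\BB_{\mathbf Z},\preceq_{\mathbf Z})\models\widehat{\phi^+}\,\big), \]
translated into the language of $G$. The translation multiplies the number of set quantifiers by $d+2$ and substitutes fixed formulas for atoms, so the depth is $O_t(k^2)$.

Let $G$ have no ladder of length $t$. If $G\models\phi^*$, then some ordering of $G$ satisfies $\phi$. If $G\not\models\phi^*$, then any good tuple gives an ordering of $G$ which satisfies $\neg\phi$. When $\phi$ is order-invariant on $G$, this is the required equivalence.
\end{proof}

\begin{remark}
One cannot replace \MSO{} by \FO{} in Theorem~\ref{thm:main}. Gurevich's example concerns finite Boolean algebras, which may be viewed as partial orders. Subdividing every arc by a vertex of a new colour turns them into an edge-stable class. The original and the subdivided structures are first-order interpretable in each other, so the example carries over.
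\end{remark}

\section{The radius of locality}\label{sec:radius}

We denote by $N_r(a)$ the subgraph induced on the vertices at distance at most $r$ from $a$, with $a$ marked. Distances ignore the directions of the arcs. A formula $\phi(x)$ is \emph{$r$-local} on a graph if it takes the same value at $a$ and $b$ whenever $N_r(a)$ and $N_r(b)$ are isomorphic. By \cite{GS}, a formula which is order-invariant on all graphs is $r$-local on all graphs, for some $r$ depending only on the formula.

\begin{theorem}\label{thm:radius}
For every $h\ge1$, there is a formula $\phi_h(x)$ of $\FO[<]$, of quantifier depth at most $h+4$, which is order-invariant on all graphs with two colours, but fails to be $(\tow(h)-2)$-local on some rooted tree.
\end{theorem}

We combine two known devices. One is the encoding of hereditarily finite sets by shallow trees, as in \cite{DGKS}. The other is the fact that following one of two parallel paths amounts to computing a parity, which underlies \cite{GS,AMSS}.

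\begin{proof}
Call the colours $P$ and $Q$. Let $F_0=\{\emptyset\}$, and let $F_{i+1}$ be the power set of $F_i$. Write $F_h=\{s_1,\dots,s_m\}$, where $m=\tow(h)$. For a hereditarily finite set $s$, define recursively
\begin{align*}
\tau_s(x)\ =\ &\bigwedge_{s'\in s}\exists y\,\big(E(x,y)\wedge\neg P(y)\wedge\tau_{s'}(y)\big)\\
&\wedge\ \forall y\,\Big(E(x,y)\wedge\neg P(y)\rightarrow\bigvee_{s'\in s}\tau_{s'}(y)\Big).
\end{align*}
For $s\in F_h$, this formula has depth at most $h+1$. Let $L_i$ be the set of vertices satisfying $P(x)\wedge\tau_{s_i}(x)$. Let $\theta$ be a sentence stating that each $L_i$ has exactly two elements, that for each $i<m$ the arcs from $L_{i+1}$ to $L_i$ form a perfect matching, and that exactly one element of $L_m$ has colour $Q$. Depth $h+4$ is enough for this.

Consider the following property of a vertex $x$: the sentence $\theta$ holds, $x\in L_1$, and following the matchings from $x$ leads to the element of $L_m$ of colour $Q$. It does not refer to any order. Given an order, and assuming $\theta$, let $\mu_i$ be the least element of $L_i$. A vertex $x\in L_1$ has the property if and only if an even number of the following statements are true:
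\[ x\ne\mu_1,\qquad \neg E(\mu_{i+1},\mu_i)\quad(1\le i<m),\qquad \neg Q(\mu_m). \]
Each of them can be written with depth at most $h+4$, and the parity condition is a Boolean combination of them. This defines $\phi_h(x)$, which is thus order-invariant on all graphs.

Now take a root, two directed paths $a_m\to\dots\to a_1$ and $b_m\to\dots\to b_1$, and arcs from the root to $a_m$ and $b_m$. Give colour $P$ to the vertices of both paths, and colour $Q$ to $a_m$ only. The tree of a set $s$ consists of a root with, for each $s'\in s$, an arc to the root of a copy of the tree of $s'$. Make each of $a_i$ and $b_i$ the root of its own copy of the tree of $s_i$, leaving the other vertices of these copies uncoloured.

By induction, the root of the tree of $s$ satisfies $\tau_{s'}$ exactly when $s'=s$. Hence $L_i=\{a_i,b_i\}$, and $\phi_h$ holds at $a_1$ but not at $b_1$. On the other hand, $N_{m-2}(a_1)$ and $N_{m-2}(b_1)$ contain neither $a_m$ nor $b_m$, so they are isomorphic.
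\end{proof}

A formula of \FO{} of depth $q$ is $2^{O(q)}$-local \cite[Chapter 4]{Libkin}. Consequently, any first-order formula without order which is equivalent to $\phi_h$ on trees has depth $\Omega(\tow(h-1))$. Theorem~\ref{thm:main}, with the free variable treated as an extra colour, gives an \MSO{} formula of depth $O(h^2)$ which is equivalent to $\phi_h$ on trees.

\end{document}
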